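\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\UNIF}{UNIF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{{\mathtt d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F_{HP}}

\title{The Hua-Pickrell sum rule\\ from the mean value property}
\author{Claude}
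\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamboa, Nagel and Rouault \cite{GNR} used large deviations of random unitary matrices to obtain a sum rule whose reference measure, the Hua-Pickrell measure, lives on an arc of the unit circle. We give a short deterministic proof of their theorem, for every measure with infinite support. When the first deformed Verblunsky coefficient is removed, the changes in the entropy and in the cost of the outliers add up, apart from explicit terms, to the mean of a single harmonic function on the unit disk. Evaluating this function at the origin and iterating gives the result. The same argument proves the sum rule for matrix measures.
\end{abstract}

\section{Introduction}

A sum rule computes an entropy of a measure from the recursion coefficients of its orthogonal polynomials. The oldest one concerns the unit circle $\T$, the boundary of the open unit disk $\D$. Let $\mu$ be a probability measure on $\T$ which is nontrivial, that is, has infinite support. Its monic orthogonal polynomials satisfy
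\[
\phi_{k+1}(z)=z\phi_k(z)-\bar\alpha_k\phi_k^*(z),\qquad \phi_k^*(z)=z^k\overline{\phi_k(1/\bar z)},
\]
with Verblunsky coefficients $\alpha_k\in\D$. If $\K$ denotes the Kullback-Leibler divergence and $\UNIF$ the uniform law on $\T$, the Szeg\H{o}-Verblunsky theorem reads
\begin{equation}\label{SV}
\K(\UNIF|\mu)=-\sum_{k\ge0}\log(1-|\alpha_k|^2).
\end{equation}
Killip and Simon \cite{KS} found a counterpart on the real line, relative to the semicircle law. There, each atom of $\mu$ outside the support of the reference measure, called an outlier, adds a term to the left side.

Outliers appear on the circle too when the reference measure leaves a gap. For the Hua-Pickrell measure $\HP_\dd$, $\dd\ge0$, Gamboa, Nagel and Rouault \cite[Theorem 5.1]{GNR} proved that
\begin{equation}\label{intro}
\K(\HP_\dd|\mu)+\sum_{\lambda\ \mathrm{outlier}}\F(\lambda)=\sum_{k\ge0}H_\dd(\gamma_k).
\end{equation}
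Here the $\gamma_k$ are the deformed Verblunsky coefficients of \cite{BNR}, and the functions $\F$ and $H_\dd$ are recalled in Section \ref{sHP}. They also proved a version for matrix measures \cite[Theorem 6.9]{GNR}. Their proof shows that both sides of \eqref{intro} are rate functions for the same sequence of random spectral measures. The right side requires the law of the $\gamma_k$ in the Hua-Pickrell ensemble. The left side requires large deviation principles for the empirical measure, the extreme eigenvalues and the weights, which are assembled by a projective limit as in \cite{GNRline,GNRmat} (see \cite{BSZ} for an exposition). The same authors later gave an analytic proof of a weak version of \eqref{intro} in \cite{gate}. We know of no earlier proof of the full statement that avoids large deviations.

In this paper we prove both theorems directly. The idea is as follows. Let $f$ be the Schur function of $\mu$, and put
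\[
L(z)=\log\frac{1-f(z)}{1-zf(z)},\qquad
\Phi(z)=\sqrt{1+2\dd+\dd^2\Big(\frac{1+z}{1-z}\Big)^2}\qquad(z\in\D).
\]
Remove the coefficient $\gamma_0$. On $\T$, the real part of $L$ records the change in the density of $\mu$, and its imaginary part records the change in the counting function of the outliers. The real part of $\Phi$ is the density of $\HP_\dd$, and its imaginary part is minus the derivative of $\F$. The change in the left side of \eqref{intro} is therefore given by the mean of $\Re(\Phi L)$ over $\T$, which is its value at $0$. We use only classical facts on Schur functions and on the Hardy space $H^2$, together with the lower semicontinuity of $\K$. No other sum rule is assumed, and \eqref{SV} is recovered for $\dd=0$. The large deviation principles of \cite{GNR} are neither used nor reproved.

Several ingredients come from earlier work. Removing one coefficient at a time and concluding by semicontinuity is the step-by-step method of Killip and Simon \cite{KS} and Simon and Zlato\v{s} \cite{SZ}. See \cite[Chapter 2]{OPUC} for the full circle and \cite{DKS} for matrix measures. For $\dd=0$ our one-step identity is essentially Boyd's computation with the Schur algorithm \cite{Boyd}. The interpretation of deformed coefficients as affine maps of a half-plane appears in work of Valk\'o and Vir\'ag \cite{VV}. Counting eigenvalues by a bounded phase is the idea behind Krein's spectral shift function \cite{Krein}. For block Jacobi matrices, Missaoui \cite{Mis} recently used a bounded phase, with a computation on Joukowski ellipses, to replace inner-outer factorization.

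Our contribution is the one-step identity for $\HP_\dd$ and its proof through the product $\Phi L$. The usual treatment of outliers maps the complement of the reference support onto a disk and factors a meromorphic function there by Blaschke products \cite{Sfact,DKS}. Here we stay in the original disk, where $e^L$ has neither zeros nor poles, so that neither operation is needed.

Section \ref{stools} collects the tools and Section \ref{sHP} describes the reference measure. In Section \ref{ssum} we state the sum rule and deduce it from the one-step identity. Section \ref{smat} deals with matrix measures. The one-step identity and the matrix statements are proved in Section \ref{sproofs}.

\section{Notations and tools}\label{stools}

\subsection{Carath\'eodory and Schur functions}

We write points of $\T$ as $e^{\ii\theta}$ with $\theta\in(-\pi,\pi]$. The Cayley transform
\[
C(z)=\frac{1+z}{1-z}
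\]
maps $\D$ onto the right half-plane and satisfies
\begin{equation}\label{cayley}
\Re C(z)=\frac{1-|z|^2}{|1-z|^2},\qquad C(e^{\ii\theta})=\ii\cot\frac\theta2,\qquad
C(uv)=\frac{1+C(u)C(v)}{C(u)+C(v)}.
\end{equation}
The Carath\'eodory function $F$ and the Schur function $f:\D\to\D$ of a nontrivial probability measure $\mu$ are defined by
\begin{equation}\label{defF}
F(z)=\int_\T C(z\bar\zeta)\,d\mu(\zeta)=C(zf(z)).
\end{equation}
We rely on the following textbook facts. For (F1), (F2) and (F4), see Sections 1.3, 1.7, 2.3 and 3.1 of \cite{OPUC}. For (F3), see \cite[Chapter 17]{Rudin}.

\begin{itemize}
\item[(F1)] $F$ has finite radial limits a.e., and on $\T$ the function $w=\Re F$ is the density of the absolutely continuous part of $\mu$ with respect to $d\theta/2\pi$. If $F$ is bounded, $\mu$ has no singular part. A point $\lambda\in\T$ lies outside $\supp\mu$ if and only if $F$ continues analytically to $\lambda$ with $\Re F=0$ on $\T$ near $\lambda$. Isolated points of $\supp\mu$ are poles of $F$.

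\item[(F2)] (Verblunsky, Schur, Geronimus.) The map $\mu\mapsto(\alpha_k)$ is a bijection from nontrivial probability measures onto $\D^{\mathbb N_0}$, and $\alpha_0,\dots,\alpha_{n-1}$ determine the moments of order at most $n$. With $T_a(u)=(u-a)/(1-\bar au)$, the function $f$ is the unique analytic map $\D\to\D$ for which the Schur algorithm
\begin{equation}\label{schur}
f_0=f,\qquad \alpha_k=f_k(0),\qquad zf_{k+1}=T_{\alpha_k}(f_k)
\end{equation}
produces the sequence $(\alpha_k)$.

\item[(F3)] A function in $H^2(\D)$ has radial limits a.e. They belong to $L^2(\T)$, and their mean is the value of the function at $0$. By Parseval's identity, an analytic function with bounded imaginary part is in $H^2$.

\item[(F4)] Let $\sigma=w_\sigma\,d\theta/2\pi$ be a probability measure. Then
\[
\K(\sigma|\mu)=\int\log\frac{w_\sigma}{w}\,d\sigma\in[0,\infty],
\]
and this is a lower semicontinuous function of $\mu$ for weak convergence.
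\end{itemize}

\subsection{Deformed Verblunsky coefficients}

These coefficients were introduced in \cite{BNR} and are given by
\begin{equation}\label{defgamma}
\gamma_k=\bar\alpha_k\prod_{j=0}^{k-1}\frac{1-\bar\gamma_j}{1-\gamma_j},\qquad k\ge0.
\end{equation}
For each $n$, this relation is a bijection between $(\alpha_k)_{k<n}\in\D^n$ and $(\gamma_k)_{k<n}\in\D^n$. Hence every sequence in $\D$ is the deformed sequence of exactly one nontrivial measure. We denote by $S\mu$ the measure with deformed coefficients $(\gamma_1,\gamma_2,\dots)$.

\begin{lem}\label{shift}
Let $f$ be the Schur function of $\mu$ and $\tilde F$ the Carath\'eodory function of $S\mu$. Write $C(\bar\gamma_0)=y+\ii x$ with $y>0$ and $x\in\mathbb R$. Then
\[
C(f)=y\tilde F+\ii x .
\]
\end{lem}

\begin{proof}
Let $b=(1-\gamma_0)/(1-\bar\gamma_0)\in\T$. By \eqref{defgamma}, the Verblunsky coefficients of $S\mu$ are $b\alpha_1,b\alpha_2,\dots$. Since $T_{ba}(bu)=bT_a(u)$, its Schur function is $bf_1$, and so $\tilde F=C(bT_{\alpha_0}(f))$. The automorphism $bT_{\alpha_0}$ of $\D$ fixes $1$ and sends $\alpha_0=\bar\gamma_0$ to $0$. Conjugated by $C$, it becomes the automorphism of the right half-plane which fixes $\infty$ and sends $y+\ii x$ to $1$. This is $u\mapsto(u-\ii x)/y$.
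\end{proof}

\section{The Hua-Pickrell measure}\label{sHP}

Fix $\dd\ge0$. Define $\theta_\dd\in[0,\pi)$, the number $\gamma_\dd$ and the gap $\Gamma$ by
\[
\sin\frac{\theta_\dd}2=\frac{\dd}{1+\dd}=-\gamma_\dd,\qquad \Gamma=\{e^{\ii\theta}:|\theta|<\theta_\dd\}.
\]
The Hua-Pickrell measure is carried by $\T\setminus\Gamma$, where it equals
\[
\HP_\dd(d\theta)=\sqrt{(1+\dd)^2-\frac{\dd^2}{\sin^2(\theta/2)}}\ \frac{d\theta}{2\pi}.
\]
The cost of an outlier $e^{\ii\theta}\in\Gamma$ is
\begin{equation}\label{defcost}
\F(e^{\ii\theta})=\int_{|\theta|}^{\theta_\dd}s(t)\,dt,\qquad\text{where}\quad
s(t)=\sqrt{\frac{\dd^2}{\sin^2(t/2)}-(1+\dd)^2}.
\end{equation}
For $\dd>0$, the function $\F:\Gamma\to(0,\infty]$ is continuous and $\F(1)=\infty$. For $\dd=0$ the gap is empty. The cost of a coefficient $\gamma\in\D$ is
\begin{equation}\label{defH}
H_\dd(\gamma)=-\log(1-|\gamma|^2)-2\dd\log|1-\gamma|+H_\dd(0),
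\end{equation}
where $H_\dd(0)=(1+2\dd)\log(1+2\dd)-2(1+\dd)\log(1+\dd)$ is the constant for which $H_\dd(\gamma_\dd)=0$.

It is classical that $\HP_\dd$ has constant coefficients, its orthogonal polynomials being those of Geronimus. We verify this along with the other properties we need.

\begin{lem}\label{Phi}
Let $\sigma$ be the measure all of whose deformed coefficients equal $\gamma_\dd$. Then $\sigma=\HP_\dd$, and its Carath\'eodory function $F_\sigma$ is bounded. The function $\Phi=F_\sigma+\dd\,C$ satisfies $\Phi(0)=1+\dd$, and its boundary values are given a.e. by
\[
\Re\Phi(e^{\ii\theta})\,\frac{d\theta}{2\pi}=\HP_\dd(d\theta),\qquad
\Im\Phi(e^{\ii\theta})=\begin{cases}\sgn(\theta)\,s(\theta)&\text{if }|\theta|<\theta_\dd,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
We have $S\sigma=\sigma$ and $C(\gamma_\dd)=1/(1+2\dd)$, so Lemma \ref{shift} gives $C(f_\sigma)=F_\sigma/(1+2\dd)$. By the last formula in \eqref{cayley}, the relation $F_\sigma=C(zf_\sigma)$ becomes $F_\sigma(F_\sigma+2\dd\,C)=1+2\dd$, that is,
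\begin{equation}\label{quad}
\Phi^2=1+2\dd+\dd^2C^2.
\end{equation}
In $\D$, both $\Phi$ and $C$ have positive real part. The imaginary part of \eqref{quad} then shows that $\Im\Phi\cdot\Im C\ge0$. Therefore
\[
|F_\sigma|^2=|\Phi-\dd\,C|^2\le|\Phi-\dd\,C|\,|\Phi+\dd\,C|=1+2\dd .
\]
By (F1), $\sigma$ is absolutely continuous, with density $\Re F_\sigma=\Re\Phi$ a.e. On $\T$, equation \eqref{quad} reads $\Phi^2=(1+\dd)^2-\dd^2/\sin^2(\theta/2)$. The conditions $\Re\Phi\ge0$ and $\sgn(\theta)\Im\Phi\ge0$ select the stated square root.
\end{proof}

\begin{rem}
In \cite{GNR}, $\F$ is defined as the effective potential $-2\int\log|e^{\ii\theta}-\zeta|\,d(\HP_\dd+\dd\,\delta_1)(\zeta)$ minus its minimum. The derivative of this potential in $\theta$ is $-\Im\Phi$, which gives \eqref{defcost}. The explicit formula in Corollary 4.4(1) of the arXiv version of \cite{GNR} has an extra factor $1/2$. This is a misprint, and the restatement in \cite{gate} agrees with \eqref{defcost}.
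\end{rem}

\section{The sum rule from a one-step identity}\label{ssum}

For a probability measure $\mu$ on $\T$, set
\[
\E(\mu)=\sum_{\lambda\in\Gamma\cap\supp\mu}\F(\lambda),\qquad \I(\mu)=\K(\HP_\dd|\mu)+\E(\mu),
\]
where the sum means the supremum of its finite subsums. The class $\mathcal S_1^\T(\theta_\dd,2\pi-\theta_\dd)$ of \cite{GNR} consists of the measures whose support has no accumulation point in $\Gamma$. Outside this class $\E(\mu)=\infty$, because $\F$ is positive and continuous on $\Gamma$. Both assertions of \cite[Theorem 5.1]{GNR} are thus contained in one identity.

\begin{thm}[Gamboa, Nagel and Rouault]\label{main}
For every $\dd\ge0$ and every nontrivial probability measure $\mu$ on $\T$,
\[
\K(\HP_\dd|\mu)+\sum_{\lambda\in\Gamma\cap\supp\mu}\F(\lambda)=\sum_{k=0}^\infty H_\dd(\gamma_k)\qquad\text{in }[0,\infty].
\]
In particular, the right side is infinite if $\mu\notin\mathcal S_1^\T(\theta_\dd,2\pi-\theta_\dd)$.
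\end{thm}

We deduce it from the following identity, which is proved in Section \ref{pstep}.

\begin{prop}\label{step}
For every nontrivial $\mu$ we have $\I(\mu)=H_\dd(\gamma_0)+\I(S\mu)$ in $[0,\infty]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\I$ is lower semicontinuous. By (F4), it is enough to consider $\E$. Let $\mu_n\to\mu$ weakly, and let $\lambda_1,\dots,\lambda_m$ be distinct points of $\Gamma\cap\supp\mu$. Every neighbourhood of $\lambda_j$ meets $\supp\mu_n$ for large $n$. Taking small disjoint neighbourhoods, we get $\liminf\E(\mu_n)\ge\sum_j\F(\lambda_j)$, and hence $\liminf\E(\mu_n)\ge\E(\mu)$.

Now let $\mu_n$ have deformed coefficients $(\gamma_0,\dots,\gamma_{n-1},\gamma_\dd,\gamma_\dd,\dots)$. By Lemma \ref{Phi}, $S^n\mu_n=\HP_\dd$, so that $\I(S^n\mu_n)=0$. Applying Proposition \ref{step} $n$ times to $\mu_n$ and to $\mu$, we obtain
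\[
\I(\mu_n)=\sum_{k<n}H_\dd(\gamma_k)\le\sum_{k<n}H_\dd(\gamma_k)+\I(S^n\mu)=\I(\mu).
\]
The measures $\mu_n$ and $\mu$ have the same moments up to order $n$. Thus $\mu_n\to\mu$ weakly and $\I(\mu)\le\liminf\I(\mu_n)$. The partial sums therefore converge to $\I(\mu)$.
\end{proof}

\section{Matrix extensions}\label{smat}

\subsection{Matrix measures and their coefficients}

Fix $p\ge1$. We write $\one$ for the $p\times p$ identity matrix, $M^\dagger$ for the adjoint of $M$, and $\Re M=(M+M^\dagger)/2$. Let $\Sigma$ be a measure on $\T$ with values in the nonnegative $p\times p$ matrices and with $\Sigma(\T)=\one$. We assume that $\Sigma$ is nontrivial, meaning that $\tr\int P^\dagger\,d\Sigma\,P>0$ for every nonzero matrix polynomial $P$. This is the condition under which the infinite sequence of matrix Verblunsky coefficients $\alpha_k$ exists. They are strict contractions, and we use the conventions of \cite{DPS} and \cite{GNR}. Put
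\[
C(u)=(\one+u)(\one-u)^{-1},\qquad
T_a(u)=(\one-aa^\dagger)^{-1/2}(u-a)(\one-a^\dagger u)^{-1}(\one-a^\dagger a)^{1/2},
\]
and define $F$ and $f$ by \eqref{defF}. Then (F1) holds, as one sees from the scalar measures $v^\dagger\Sigma v$, $v\in\mathbb C^p$. So does (F2), with the $\alpha_k$ and the values of $f$ ranging over strict contractions \cite[Section 3, in particular Theorems 3.12 and 3.19]{DPS}.

Let $\varphi_k^L$ and $\varphi_k^R$ be the left and right orthonormal polynomials, and let $b_k=\varphi_k^L(1)\varphi_k^{R,*}(1)^{-1}$. These matrices are unitary \cite[Theorem 3.9]{DPS}, and the Szeg\H{o} recursion at $z=1$ gives
\begin{equation}\label{recb}
b_0=\one,\qquad b_{k+1}=T_{\alpha_k^\dagger}(b_k)
\end{equation}
(see \cite[Proposition 3.26]{DPS}). The deformed coefficients of \cite{GNR} are $\gamma_k=b_k^{-1}\alpha_k^\dagger$. Since $b_k$ depends only on $\alpha_0,\dots,\alpha_{k-1}$, the map $(\alpha_k)_{k<n}\mapsto(\gamma_k)_{k<n}$ is again a bijection, and we define $S\Sigma$ as before.

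\begin{lem}\label{mshift}
Let $f$ be the Schur function of $\Sigma$ and $\tilde F$ the Carath\'eodory function of $S\Sigma$. There are constant matrices $A$ and $B=B^\dagger$ such that
\[
C(f)=A\tilde FA^\dagger+\ii B,\qquad |\det A|^2=\frac{\det(\one-\gamma_0\gamma_0^\dagger)}{|\det(\one-\gamma_0)|^2}.
\]
\end{lem}

\subsection{Sum rule}

Let $h$ be the density of the absolutely continuous part of $\Sigma$ with respect to $\HP_\dd$. The multiplicity $r(\lambda)$ of a point $\lambda$ is the smallest rank of $\Sigma(U)$ over open arcs $U$ containing $\lambda$. It is positive exactly on $\supp\Sigma$, and it equals $\rank\Sigma(\{\lambda\})$ at isolated points of the support. We set
\begin{gather*}
\K(\one\cdot\HP_\dd|\Sigma)=-\int\log\det h\ d\HP_\dd,\qquad
\E(\Sigma)=\sum_{\lambda\in\Gamma\cap\supp\Sigma}r(\lambda)\F(\lambda),\\
H_{\dd,p}(\gamma)=-\log\det(\one-\gamma\gamma^\dagger)-2\dd\log|\det(\one-\gamma)|+pH_\dd(0),
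\end{gather*}
and $\I(\Sigma)=\K(\one\cdot\HP_\dd|\Sigma)+\E(\Sigma)$.

\begin{thm}[Gamboa, Nagel and Rouault]\label{mmain}
For every $\dd\ge0$ and every nontrivial $\Sigma$,
\[
\I(\Sigma)=\sum_{k=0}^\infty H_{\dd,p}(\gamma_k)\qquad\text{in }[0,\infty].
\]
In particular, the right side is infinite if $\supp\Sigma$ has an accumulation point in $\Gamma$.
\end{thm}

This is \cite[Theorem 6.9]{GNR}. The outliers in that statement must be counted with multiplicity, as the case $\Sigma=\one\cdot\mu$ shows. We need the same two ingredients as before.

\begin{prop}\label{mstep}
For every nontrivial $\Sigma$ we have $\I(\Sigma)=H_{\dd,p}(\gamma_0)+\I(S\Sigma)$.
\end{prop}

\begin{lem}\label{mlsc}
The functional $\I$ is nonnegative and weakly lower semicontinuous on normalized matrix measures.
\end{lem}

All deformed coefficients of $\one\cdot\HP_\dd$ equal $\gamma_\dd\one$. Hence the last paragraph of the proof of Theorem \ref{main}, applied to the measures with coefficients $(\gamma_0,\dots,\gamma_{n-1},\gamma_\dd\one,\gamma_\dd\one,\dots)$, proves Theorem \ref{mmain}.

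\section{Proofs}\label{sproofs}

Throughout this section $\sigma=\HP_\dd$, and a tilde marks objects attached to the shifted measure.

\subsection{Proof of Proposition \ref{step}}\label{pstep}

Let $\tilde\mu=S\mu$. If $\E(\mu)=\E(\tilde\mu)=\infty$ there is nothing to prove, so we assume that one of them is finite. By \eqref{defF} and Lemma \ref{shift},
\begin{equation}\label{pair}
F=C(zf),\qquad y\tilde F+\ii x=C(f),\qquad y=\frac{1-|\gamma_0|^2}{|1-\gamma_0|^2}.
\end{equation}
Using principal logarithms, define on $\D$
\[
L=\log(1-f)-\log(1-zf).
\]
Then $\Re L(0)=\log|1-\gamma_0|$. Moreover $|\Im L|<\pi$, so $L\in H^2$.

\paragraph{Step 1: the entropy.}
Taking real parts in \eqref{pair} gives, a.e. on $\T$,
\[
w=\frac{1-|f|^2}{|1-zf|^2},\qquad y\tilde w=\frac{1-|f|^2}{|1-f|^2}.
\]
The denominators are nonzero a.e., because $F$ and $\tilde F$ are finite a.e. Thus $w=y\,\tilde w\,e^{2\Re L}$. Since $\sigma$ has the bounded density $\Re\Phi$, the function $\Re L$ is $\sigma$-integrable, and
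\begin{equation}\label{ent}
\K(\sigma|\mu)=\K(\sigma|\tilde\mu)-\log y-2\int_{-\pi}^{\pi}\Re\Phi\,\Re L\,\frac{d\theta}{2\pi},
\end{equation}
whether or not the entropies are finite.

\paragraph{Step 2: the outliers.}
We show that
\begin{equation}\label{out}
\E(\mu)=\E(\tilde\mu)+c+2\int_{-\pi}^{\pi}\Im\Phi\,\Im L\,\frac{d\theta}{2\pi},
\qquad c=\int_{-\theta_\dd}^{\theta_\dd}|\theta|\,s(\theta)\,\frac{d\theta}{2\pi}.
\end{equation}
The constant $c$ is finite and does not depend on $\mu$. For $\dd=0$ every term vanishes, so let $\dd>0$.

By our assumption, one of the two supports avoids $1$ and has no accumulation point in $\Gamma$. By (F1) and \eqref{pair}, one of the functions $C(zf)$ and $C(f)$ is therefore meromorphic across $\Gamma$, purely imaginary on $\Gamma$ away from its poles, and finite at $1$. In either case,
\begin{equation}\label{ext}
f\text{ is analytic across }\Gamma,\qquad |f|=1\text{ on }\Gamma,\qquad f(1)\ne1.
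\end{equation}
In particular $L$ is analytic at $1$ and $L(1)=0$. Using (F1) and \eqref{pair} again, we find
\[
\Gamma\cap\supp\mu=\{z\in\Gamma:zf(z)=1\},\qquad \Gamma\cap\supp\tilde\mu=\{z\in\Gamma:f(z)=1\}.
\]
For $|\theta|<\theta_\dd$, let $N(\theta)$ be the number of points $e^{\ii t}\in\supp\mu$ with $t$ between $0$ and $\theta$, and define $\tilde N$ in the same way. By \eqref{defcost} and Tonelli's theorem,
\begin{equation}\label{tonelli}
\E(\mu)=\int_{-\theta_\dd}^{\theta_\dd}Ns\,d\theta,\qquad \E(\tilde\mu)=\int_{-\theta_\dd}^{\theta_\dd}\tilde Ns\,d\theta.
\end{equation}

On $\Gamma$, write $f(e^{\ii\theta})=e^{\ii\psi(\theta)}$ with $\psi$ real analytic and $0<\psi(0)<2\pi$. By the Cauchy-Riemann equations, $\psi'$ is the outward radial derivative of $\log|f|$, which is nonnegative. As $|f(0)|<1$, the function $f$ is not constant, so $\psi$ is strictly increasing. Outside a countable set we thus have
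\[
\sgn(\theta)N(\theta)=\Big\lfloor\frac{\psi(\theta)+\theta}{2\pi}\Big\rfloor,\qquad
\sgn(\theta)\tilde N(\theta)=\Big\lfloor\frac{\psi(\theta)}{2\pi}\Big\rfloor .
\]
For $t\notin2\pi\mathbb Z$, the principal argument of $1-e^{\ii t}$ is $(t-\pi)/2-\pi\lfloor t/2\pi\rfloor$. Taking $t=\psi$ and $t=\psi+\theta$, we get
\begin{equation}\label{phase}
\Im L(e^{\ii\theta})=\pi\sgn(\theta)\big(N(\theta)-\tilde N(\theta)\big)-\frac\theta2 .
\end{equation}
By Lemma \ref{Phi}, this means that, a.e. on the gap,
\[
Ns=\tilde Ns+\frac{|\theta|s}{2\pi}+\frac1\pi\Im\Phi\,\Im L .
\]
The last two terms are bounded, because $|\theta|s(\theta)$ and $\Im L$ are bounded and $\Im L=O(|\theta|)$ near $0$. Since $\Im\Phi$ vanishes off the gap, integrating and using \eqref{tonelli} gives \eqref{out}.

\paragraph{Step 3: the mean value.}
The sum of \eqref{ent} and \eqref{out} is
\begin{equation}\label{sum}
\I(\mu)=\I(\tilde\mu)-\log y+c-2\int_{-\pi}^{\pi}\Re(\Phi L)\,\frac{d\theta}{2\pi}.
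\end{equation}
Recall that $\Phi=F_\sigma+\dd\,C$ with $F_\sigma$ bounded. If $\dd>0$, the pole of $C$ at $1$ is cancelled by the zero of $L$. In all cases $|\Phi L|\le\mathrm{const}\cdot(1+|L|)$ on $\D$, so $\Phi L\in H^2$. By (F3), the integral in \eqref{sum} equals $\Re(\Phi L)(0)=(1+\dd)\log|1-\gamma_0|$. Inserting the value of $y$, we arrive at
\[
\I(\mu)=\I(\tilde\mu)-\log(1-|\gamma_0|^2)-2\dd\log|1-\gamma_0|+c .
\]
To identify $c$, take $\mu=\sigma$. Then $\tilde\mu=\sigma$, $\I(\sigma)=0$ and $\gamma_0=\gamma_\dd$. Since $H_\dd(\gamma_\dd)=0$, comparison with \eqref{defH} gives $c=H_\dd(0)$. \qed

\subsection{Proofs of Section \ref{smat}}

\subsubsection{Proof of Lemma \ref{mshift}}

Put $a=\alpha_0=\gamma_0^\dagger$, $\rho=(\one-aa^\dagger)^{1/2}$ and $b=b_1=T_{a^\dagger}(\one)$. For unitary $U$ and $V$ we have $T_{U\alpha V}(UuV)=UT_\alpha(u)V$. So the recursion \eqref{recb}, run with the coefficients $(\alpha_{k+1}b)_{k\ge0}$, produces the matrices $b^{-1}b_{k+1}$ and the deformed coefficients $\gamma_{k+1}$. Hence $S\Sigma$ has Verblunsky coefficients $\alpha_{k+1}b$, and its Schur function is $\tilde f=f_1b$. Explicitly,
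\begin{equation}\label{ftilde}
z\tilde f=T_a(f)\,T_{a^\dagger}(\one)=\rho^{-1}(f-a)(\one-a^\dagger f)^{-1}(\one-a^\dagger)(\one-a)^{-1}\rho .
\end{equation}
For strict contractions $u$ and $v$, the formula $C(u)=2(\one-u)^{-1}-\one$ gives
\begin{align}
C(u)-C(v)&=2(\one-v)^{-1}(u-v)(\one-u)^{-1},\label{minus}\\
C(u)+C(v)^\dagger&=2(\one-v^\dagger)^{-1}(\one-v^\dagger u)(\one-u)^{-1}.\label{plus}
\end{align}
Let $A=(\one-a)^{-1}\rho$, so that $|\det A|^2$ has the stated value. By \eqref{plus} with $u=v=a^\dagger$, we have $C(a)=AA^\dagger+\ii B$ with $B$ Hermitian. Define $X$ by $C(f)=AXA^\dagger+\ii B$. Then \eqref{minus}, \eqref{plus} and \eqref{ftilde} give
\begin{align*}
A(X-\one)(X+\one)^{-1}A^{-1}&=\big(C(f)-C(a)\big)\big(C(f)+C(a)^\dagger\big)^{-1}\\
&=(\one-a)^{-1}(f-a)(\one-a^\dagger f)^{-1}(\one-a^\dagger)=A\,z\tilde f\,A^{-1}.
\end{align*}
Thus $X=C(z\tilde f)=\tilde F$. \qed

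\subsubsection{Proof of Proposition \ref{mstep}}

We follow the three steps of Section \ref{pstep}, assuming again that $\E(\Sigma)$ or $\E(\tilde\Sigma)$ is finite. Put $y=|\det A|^2$, $G=C(f)=A\tilde FA^\dagger+\ii B$ and
\[
L=\tr\log(\one-f)-\tr\log(\one-zf),\qquad\text{so that}\qquad e^L=\frac{\det(\one+F)}{\det(\one+G)}.
\]
The principal logarithms are analytic, since the spectra lie in the open right half-plane. We have $|\Im L|<p\pi$, so $L\in H^2$. Also $\Re L(0)=\log|\det(\one-\gamma_0)|$.

\paragraph{Step 1.}
By \eqref{plus}, $\det\Re C(u)=\det(\one-u^\dagger u)/|\det(\one-u)|^2$. The densities $W=\Re F$ and $\tilde W=\Re\tilde F$ therefore satisfy $\det W=y\det\tilde W\,e^{2\Re L}$ a.e. Since $h=W/\Re\Phi$ holds $\sigma$-a.e., we obtain \eqref{ent} for the matrix entropies.

\paragraph{Step 2.}
Let $\dd>0$. One of $F$ and $G$ is meromorphic across $\Gamma$, skew-Hermitian on $\Gamma$ away from its poles, and finite at $1$. We have $\one-zf=2(\one+F)^{-1}$ and $\one-f=2(\one+G)^{-1}$. Hence $f$ is meromorphic across $\Gamma$, and even analytic there because it is bounded in $\D$. Moreover $f$ is unitary on $\Gamma$, and $\one-f(1)$ is invertible. So $L$ is analytic at $1$, with $L(1)=0$. By (F1), the two supports meet $\Gamma$ only at zeros of $\det(\one-zf)\det(\one-f)$. These zeros are isolated in $\Gamma$ and differ from $1$. Counting points with multiplicity in $N$ and $\tilde N$, we keep \eqref{tonelli}. We claim that \eqref{phase} becomes
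\begin{equation}\label{mphase}
\Im L(e^{\ii\theta})+\frac{p\theta}2=\pi\sgn(\theta)\big(N(\theta)-\tilde N(\theta)\big).
\end{equation}

For unitary $u$ we have $\overline{\det(\one-u)}=\det(\one-u)/\det(-u)$, and hence $\overline{e^L}=z^pe^L$ on $\Gamma$ away from the zeros above. The left side of \eqref{mphase} thus lies in $\pi\mathbb Z$ and is constant between these zeros. Both sides vanish near $\theta=0$, so it remains to compare their jumps at a point $\lambda\in\Gamma$.

Near $\lambda$, write $\one+F(z)=C(z\bar\lambda)P+R(z)$, where $P=\Sigma(\{\lambda\})$, $R$ is analytic and $\Re R(\lambda)=\one$. The compression of $R(\lambda)$ to $\ker P$ has the identity as its real part, so it is invertible. Expanding the determinant in an orthonormal eigenbasis of $P$, we see that $\det(\one+F)$ has a pole of order exactly $\rank P=r(\lambda)$, where order $0$ means a finite nonzero value. The same argument applies to $G$, with $P=A\tilde\Sigma(\{\lambda\})A^\dagger$, and gives the order $\tilde r(\lambda)$. Consequently
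\[
L(z)+\big(r(\lambda)-\tilde r(\lambda)\big)\log(1-z\bar\lambda)
\]
continues analytically to $\lambda$. When $z$ passes $\lambda$ counterclockwise on $\T$, the argument of $1-z\bar\lambda$ jumps by $-\pi$. So $\Im L$ jumps by $\pi(r(\lambda)-\tilde r(\lambda))$, which proves \eqref{mphase}. Integrating as before gives \eqref{out} with $pc$ in place of $c$. For $\dd=0$ this identity is again trivial.

\paragraph{Step 3.}
As in the scalar case $\Phi L\in H^2$, and therefore
\[
\I(\Sigma)=\I(\tilde\Sigma)-\log y+pc-2(1+\dd)\log|\det(\one-\gamma_0)|.
\]
Since $c=H_\dd(0)$, Lemma \ref{mshift} shows that the right side is $\I(\tilde\Sigma)+H_{\dd,p}(\gamma_0)$. \qed

\subsubsection{Proof of Lemma \ref{mlsc}}

Nonnegativity follows from $\log\det h\le\tr h-p$ and $\int\tr h\,d\sigma\le p$. Now let $\Sigma_n\to\Sigma$ weakly.

Take $\lambda\in\Gamma\cap\supp\Sigma$ and an open arc $U\subset\Gamma$ containing it. Let $\chi:\T\to[0,1]$ be continuous, supported in $U$ and equal to $1$ near $\lambda$. The rank is lower semicontinuous, so for large $n$
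\[
\rank\Sigma_n(U)\ge\rank\int\chi\,d\Sigma_n\ge\rank\int\chi\,d\Sigma\ge r(\lambda).
\]
The points of $\supp\Sigma_n$ in $U$, whether finitely or infinitely many, then have total multiplicity at least $r(\lambda)$. Using small disjoint arcs around finitely many such $\lambda$, we get $\liminf\E(\Sigma_n)\ge\E(\Sigma)$.

Semicontinuity of the matrix entropy is known (compare \cite{DKS}), and we include a proof for completeness. Divide $\T\setminus\Gamma$ into $2^m$ arcs $J$ of equal length, and let $h_m=\Sigma(\bar J)/\sigma(J)$ on $J$. As $\log\det$ is concave and increasing, Jensen's inequality gives
\[
-\K(\one\cdot\sigma|\Sigma_n)\le\sum_J\sigma(J)\log\det\frac{\Sigma_n(\bar J)}{\sigma(J)}.
\]
By the portmanteau theorem for the measures $v^\dagger\Sigma_nv$, every limit point of $\Sigma_n(\bar J)$ is at most $\Sigma(\bar J)$. Hence, for each $m$,
\[
\limsup_n\big(-\K(\one\cdot\sigma|\Sigma_n)\big)\le\int\log\det h_m\,d\sigma .
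\]
By Lebesgue's differentiation theorem, $h_m\to h$ $\sigma$-a.e. The positive parts of $\log\det h_m$ are uniformly integrable, since $(\log^+\det h_m)^2\le p^2\tr h_m$ and $\int\tr h_m\,d\sigma\le2p$. Applying Fatou's lemma to the negative parts, we conclude that
\[
\limsup_m\int\log\det h_m\,d\sigma\le\int\log\det h\,d\sigma=-\K(\one\cdot\sigma|\Sigma).
\]
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BNR} P. Bourgade, A. Nikeghbali and A. Rouault. Circular Jacobi ensembles and deformed Verblunsky coefficients. \emph{Int. Math. Res. Not.} (2009), 4357--4394.

\bibitem{Boyd} D. W. Boyd. Schur's algorithm for bounded holomorphic functions. \emph{Bull. London Math. Soc.} 11 (1979), 145--150.

\bibitem{BSZ} J. Breuer, B. Simon and O. Zeitouni. Large deviations and sum rules for spectral theory: a pedagogical approach. \emph{J. Spectr. Theory} 8 (2018), 1551--1581.

\bibitem{DKS} D. Damanik, R. Killip and B. Simon. Perturbations of orthogonal polynomials with periodic recursion coefficients. \emph{Ann. of Math.} 171 (2010), 1931--2010.

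\bibitem{DPS} D. Damanik, A. Pushnitski and B. Simon. The analytic theory of matrix orthogonal polynomials. \emph{Surv. Approx. Theory} 4 (2008), 1--85.

\bibitem{GNRline} F. Gamboa, J. Nagel and A. Rouault. Sum rules via large deviations. \emph{J. Funct. Anal.} 270 (2016), 509--559.

\bibitem{GNR} F. Gamboa, J. Nagel and A. Rouault. Sum rules and large deviations for spectral measures on the unit circle. \emph{Random Matrices Theory Appl.} 6 (2017). arXiv:1604.06934.

\bibitem{GNRmat} F. Gamboa, J. Nagel and A. Rouault. Sum rules and large deviations for spectral matrix measures. \emph{Bernoulli} 25 (2019), 712--741.

\bibitem{gate} F. Gamboa, J. Nagel and A. Rouault. On some gateways between sum rules. arXiv:2301.09473.

\bibitem{KS} R. Killip and B. Simon. Sum rules for Jacobi matrices and their applications to spectral theory. \emph{Ann. of Math.} 158 (2003), 253--321.

\bibitem{Krein} M. G. Krein. On the trace formula in perturbation theory. \emph{Mat. Sbornik} 33(75) (1953), 597--626.

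\bibitem{Mis} B. Missaoui. Killip-Simon sum rules at infinite spectral multiplicity. arXiv:2612.15714.

\bibitem{Rudin} W. Rudin. \emph{Real and Complex Analysis}, third edition. McGraw-Hill, 1987.

\bibitem{Sfact} B. Simon. A canonical factorization for meromorphic Herglotz functions on the unit disk and sum rules for Jacobi matrices. \emph{J. Funct. Anal.} 214 (2004), 396--409.

\bibitem{OPUC} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}. American Mathematical Society, 2005.

\bibitem{SZ} B. Simon and A. Zlato\v{s}. Sum rules and the Szeg\H{o} condition for orthogonal polynomials on the real line. \emph{Comm. Math. Phys.} 242 (2003), 393--423.

\bibitem{VV} B. Valk\'o and B. Vir\'ag. The Sine$_\beta$ operator. \emph{Invent. Math.} 209 (2017), 275--327.

\end{thebibliography}

\end{document}
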